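# Rotating vortex patches with an elliptical interface: classification for any number of interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hmidi, Mateu and Verdera proved that if the inner interface of a rotating two-layer Euler patch is an ellipse, then the outer interface is a confocal ellipse. They conjectured the converse. We prove their conjecture. We also classify all rotating patches with finitely many analytic interfaces, in any topological arrangement, in which some innermost interface is an ellipse. The list consists of the confocal vortices of Polvani and Flierl and an explicit non-confocal family. Under a non-degeneracy condition, we obtain the corresponding classification for an outermost ellipse.

## 1. Introduction

A *patch* is a vorticity
$$\omega=\sum_{j=1}^n\kappa_j\mathbf 1_{G_j},\qquad \kappa_j\in\mathbb R\setminus\{0\},$$
where the $G_j$ are bounded domains whose boundaries $\Gamma_j$, the *interfaces*, are pairwise disjoint $C^1$ Jordan curves. The $G_j$ need not be nested. The components of $\widehat{\mathbb C}\setminus\bigcup\Gamma_j$ are the *regions*.

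The patch rotates under the Euler flow about $z_c$, with angular velocity $\Omega\in\mathbb R$, exactly when
$$\phi=\Psi-\frac\Omega2|z-z_c|^2,\qquad \Psi=\frac1{2\pi}\log|\cdot|*\omega,$$
is constant on each interface [HMV, §3]. Throughout, *ellipse* means non-circular ellipse.

### Previous results

Kirchhoff's ellipse is the classical example. Polvani and Flierl [PF] found rotating patches bounded by $n$ confocal ellipses. Hmidi, Mateu and Verdera [HMV, Theorem 2] proved that a rotating patch with two nested interfaces, the inner one an ellipse, is a Polvani–Flierl vortex. In the remarks after that theorem they conjectured the same conclusion when the outer interface is an ellipse.

I know of no later work that settles the conjecture or extends the theorem to more interfaces. Later rigidity theorems deduce radial symmetry from the value of $\Omega$, as in [GPSY], or characterize ellipses among simply connected patches; see the recent monograph [H]. There are many non-elliptical solutions with several interfaces [dHMV, GPS, BCGHM].

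### New results

An *elliptic chain* is a sequence of concentric ellipses $\Gamma_1,\dots,\Gamma_n$, with $\overline{G_{j+1}}\subset G_j$, such that:

- each pair $(\Gamma_j,\Gamma_{j+1})$ is confocal or homothetic;
- each homothetic pair $(\Gamma_j,\Gamma_{j+1})$ is followed by a confocal pair $(\Gamma_{j+1},\Gamma_{j+2})$.

Let $a_j>b_j$ be the semi-axes. Put $\varepsilon_1=1$, and put $\varepsilon_{j+1}=-\varepsilon_j$ for a confocal pair and $\varepsilon_{j+1}=\varepsilon_j$ for a homothetic pair.

An interface $\Gamma_j$ of a patch is *neutral* if it encloses another interface and the mean of $\omega$ over $G_j$ equals the value of $\omega$ immediately inside $\Gamma_j$.

**Theorem 1.** *Let $\omega$ be a rotating patch with real-analytic interfaces. Assume one of the following.*

*(a) Some interface is an ellipse that encloses no other interface.*

*(b) Some interface is an ellipse that encloses all the others, and no elliptical interface is neutral.*

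*Then $\Omega\ne0$, the interfaces (suitably numbered) form an elliptic chain centred at $z_c$, and*
$$\int_{G_j}\omega=\varepsilon_j\,\pi\Omega\,(a_j+\varepsilon_jb_j)^2,\qquad j=1,\dots,n.\tag{1.1}$$
*In case (b), all the ellipses are confocal.*

*Conversely, for every elliptic chain and every $\Omega\neq0$, the relations (1.1) define a rotating patch with exactly these interfaces.*

**Theorem 2 (the conjecture of [HMV]).** *Let $\omega=\kappa_1\mathbf 1_{G_1}+\kappa_2\mathbf 1_{G_2}$ be a rotating patch with $\overline{G_2}\subset G_1$ and $C^1$ interfaces. If $\Gamma_1$ is an ellipse, then $\Gamma_2$ is a confocal ellipse and (1.1) holds.*

**Corollary 3.** *Let $\mathbf 1_G$ be a rotating patch with analytic boundary, with any finite number of components and holes. Suppose that one boundary curve is an ellipse and all the others lie on the same side of it. Then $G$ is a Kirchhoff ellipse.*

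Indeed, a patch with values in $\{0,1\}$ has no neutral interface, and for $n\ge2$ the numbers (1.1) take both signs.

**Remarks.**

1. Non-confocal solutions appear from $n=3$ on. For example, the ellipses with semi-axes $(14,10)$, $(7,5)$, $(5,1)$, carrying vorticities $27$, $35$, $-21$ from the outside in, rotate with $\Omega=105/16$. The mechanism is that of neutral coated inclusions in the theory of composites.
2. Case (a) has no analogue for circles. Take a radial patch of zero circulation, disjoint from one of the non-radial stationary patches with compactly supported velocity of [GPS]. Adding $2\Omega\mathbf 1_B$, with $B$ a large disc, gives a rotating patch.
3. Analyticity is automatic on interfaces where $\nabla\phi\neq0$, by the free boundary theory of [KNS]; compare [HMW, §5.4]. We do not use this.
4. We do not treat the neutral case of (b), or an ellipse with other interfaces on both sides.

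### Method

Next to the given ellipse the flow is explicit. If the next interface is not an ellipse, its Schwarz function is transcendental. We show that the differential field generated by the velocity then keeps growing: one can always cross a further interface and double its transcendence degree. This is impossible with finitely many regions. The use of Kähler differentials follows Ax [A] and Rosenlicht [R].

## 2. The interface relations

Write $\partial=\partial/\partial z$. Since $\omega$ is bounded, $\nabla\phi$ is locally Hölder continuous with every exponent less than $1$. In a region $U$ with vorticity $\omega_U$,
$$4\partial\phi=\lambda_U\bar z+f_U(z),\qquad\lambda_U=\omega_U-2\Omega,\tag{2.1}$$
with $f_U$ holomorphic in $U$. If $\infty\in U$, then $f_U(\infty)=2\Omega\bar z_c$.

Let $\Gamma$ be an analytic arc of an interface between regions $U$ and $U'$. Let $S$ be its Schwarz function, which is holomorphic near $\Gamma$ and equals $\bar z$ on $\Gamma$. For a meromorphic germ $h$ at a point of $\Gamma$, put
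$$h^*(z)=\overline{h\big(\overline{S(z)}\big)}.$$
This *reflection* is a conjugate-linear field involution. It satisfies $h^*=\bar h$ on $\Gamma$, $z^*=S$, and $(dh/dt)^*=dh^*/dt^*$.

By the continuity of $\partial\phi$ and Morera's theorem, $f_U$ and $f_{U'}$ extend holomorphically across $\Gamma$, and
$$f_{U'}=f_U+\kappa S,\qquad \kappa=\lambda_U-\lambda_{U'}\ne0.\tag{2.2}$$
Since $\operatorname{Re}(\partial\phi\,dz)=0$ along $\Gamma$, we also have
$$(\lambda_US+f_U)+(\lambda_Uz+f_U^*)S'=0.\tag{2.3}$$

## 3. Differential fields

A *differential field* $(N,D)$ is here a finitely generated extension of $\mathbb C$ with a non-zero derivation. All derivations are $\mathbb C$-linear. We write $\operatorname{td}$ for transcendence degree over $\mathbb C$. A *symmetry* of $N$ is a derivation $\delta$ with $[\delta,D]\in N\cdot D$.

Let $M(N)$ be the space of Kähler differentials $\theta$ of $N/\mathbb C$ with $\theta(D)=0$. It has dimension $\operatorname{td}N-1$ over $N$. The operator $\nabla\theta=i_Dd\theta$ preserves $M(N)$, and for every derivation $\delta$,
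$$\nabla(u\theta)=(Du)\theta+u\nabla\theta,\qquad(\nabla\theta)(\delta)=D(\theta(\delta))-\theta([D,\delta]).\tag{3.1}$$

Call $N$ *triangular* if $M(N)$ is spanned by forms $\theta_1,\dots,\theta_r$ with $\nabla\theta_i\in\sum_{j<i}N\theta_j$. Deleting redundant forms makes them a basis. Symmetries and triangularity are unchanged when $D$ is multiplied by an element of $N^\times$.

For a symmetry $\delta$ and an element $x$ with $Dx\ne0$, put
$$\delta_x=\delta-\frac{\delta x}{Dx}D.$$
This derivation kills $x$. It commutes with $D/Dx$, because their bracket lies in $N\cdot D$ and kills $x$. In particular it preserves the constants of $D$.

Suppose $Dh=\alpha\,Dx+\beta\,Dy$, with $Dx,Dy\neq0$. Applying (3.1) to $dh-\alpha\,dx-\beta\,dy$ gives
$$D(\delta h-\alpha\,\delta x-\beta\,\delta y)=(\delta_x\alpha)Dx+(\delta_y\beta)Dy.\tag{3.2}$$
By iteration,
$$(\delta_x^j\alpha)Dx+(\delta_y^j\beta)Dy\in DN\qquad(j\ge0).\tag{3.3}$$

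**Lemma 3.1.** *Let $N$ be triangular. Let $L\supset\mathbb C$ be a subfield that contains an element $y$ with $Dy\neq0$ and is stable under $D/Dy$. If $N/L$ is transcendental, then some non-zero symmetry vanishes on $L$.*

*Proof.* Normalize $Dy=1$. The span $M'$ of the forms $du-(Du)dy$, $u\in L$, is $\nabla$-stable. It is a proper subspace of $M(N)$, because $N/L$ is transcendental.

Take the least $i$ with $M'+\sum_{j\le i}N\theta_j=M(N)$. Then $M''=M'+\sum_{j<i}N\theta_j$ is a $\nabla$-stable hyperplane containing $\nabla\theta_i$. Define a derivation $\delta$ by
$$\delta y=0,\qquad M''(\delta)=0,\qquad\theta_i(\delta)=1.$$
It vanishes on $L$. By (3.1), both $M''$ and $\theta_i$ annihilate $[D,\delta]$. Hence $[D,\delta]\in N\cdot D$. ∎

**Lemma 3.2.** *Let $k$ be the field of constants of $(N,D)$, and let $A$ be a $D$-stable subfield whose field of constants is $\mathbb C$. Let $(\alpha_i)$ be a family in $A$ that is $\mathbb C$-linearly independent modulo $DA$.*

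*(i) The fields $A$ and $k$ are linearly disjoint over $\mathbb C$, and the $\alpha_i$ are $k$-linearly independent modulo $D(kA)$.*

*(ii) The finitely supported vectors $(c_i)$ over $k$ with $\sum c_i\alpha_i\in DN$ form a finite-dimensional $k$-space.*

*Proof.* (i) Linear disjointness follows from the Wronskian criterion. Suppose $\sum c_i\alpha_i=D(u/v)$, where $c_i\in k_0$ and $u,v\in A\otimes k_0$ for a finitely generated $\mathbb C$-algebra $k_0\subset k$. If some $c_i\ne0$, the Nullstellensatz gives a homomorphism $k_0\to\mathbb C$ under which neither $c_i$ nor $v$ becomes zero. The resulting relation in $A$ contradicts the hypothesis.

(ii) We use the Ostrowski–Kolchin theorem [K]: if differential fields $L\subset N$ have the same constants $k$, and elements $h_j\in N$ with $Dh_j\in L$ are algebraically dependent over $L$, then a non-trivial $k$-linear combination of them lies in $L$. Take $L=kA$. By (i), primitives belonging to linearly independent vectors are algebraically independent over $L$. So there are at most $\operatorname{td}N$ such vectors. ∎

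Define the complex vector space
$$V(N)=\Big\{v\in N:\ Dv=\sum_ic_i\frac{DW_i}{W_i}\ \text{ for some }c_i\in\mathbb C,\ W_i\in N^\times\Big\}.$$
It contains $\mathbb C$ and is unchanged when $D$ is rescaled.

**Lemma 3.3.** *Let $K$ be triangular, with constants $\mathbb C$. Then $\dim V(K)\le\operatorname{td}K$, and $V(N)=V(K)$ for every finite extension $N/K$.*

*Proof.* We may assume that $N/K$ is Galois. The constants of $N$ are $\mathbb C$. If $\gamma\in\operatorname{Gal}(N/K)$ and $\gamma u-u$ is constant, then $\gamma u=u$, since $\gamma$ has finite order.

Let $(\theta_i)$ be a triangular basis of $M(K)$. If $\theta=\sum u_i\theta_i\in M(N)$ satisfies $\nabla\theta=0$, then $Du_i\in\sum_{j>i}Ku_j$. Descending induction and the preceding remark give $u_i\in K$. The last non-zero $u_i$ is constant, so these forms make up a complex space of dimension at most $\operatorname{td}K-1$.

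For $v\in V(N)$, the closed form $\theta=dv-\sum c_i\,dW_i/W_i$ is such a form. It determines $v$ up to a constant. Indeed, on a normal projective model a non-zero exact differential has a pole of order at least two along some divisor, whereas logarithmic differentials have only simple poles. This proves the dimension bound.

Since $\theta$ is Galois invariant, $\gamma v-v$ is constant for every $\gamma$, so $v\in K$. Averaging the identity for $Dv$ over the Galois group replaces the $W_i$ by their norms. Hence $v\in V(K)$. ∎

## 4. Rigid germs

For a meromorphic germ $f$, put
$$\mathcal K(f)=\mathbb C(z,f,f',f'',\dots).$$

Let $A$ be a finitely generated field of germs that contains $z$ and is stable under $d/dz$. A *copy* of $A$ in $(N,D)$, with *variable* $x$, is the image of a $\mathbb C$-embedding that sends $z$ to $x$ and $d/dz$ to $D/Dx$, where $Dx\neq0$. We identify $A$ with its copy.

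For a derivation $\ell$ of $A$ that kills $z$ and commutes with $d/dz$, consider the following properties.

- **(R1)** $A$ is triangular.
- **(R2)** For every copy of $A$ in a differential field $N$ and every symmetry $\delta$ of $N$, one has $\delta_x|_A=c\,\ell$ for some $c\in N$ with $Dc=0$.
- **(R3)** The elements $f,\ell f,\ell^2f,\dots$ are $\mathbb C$-linearly independent modulo $\frac{d}{dz}A$.

A germ $f$ is *rigid* if $A=\mathcal K(f)$ is finitely generated, $\operatorname{td}A\ge2$, and (R1)–(R3) hold for some $\ell=\ell_A$. In that case $z$ and $f$ are algebraically independent.

**Lemma 4.1.** *Let $f$ be rigid, let $A$ be a copy of $\mathcal K(f)$ in $N$, and let $\delta$ be a symmetry of $N$. If $(\delta_x^jf)Dx\in DN$ for all $j\ge1$, then $\delta_x|_A=0$.*

*Proof.* Normalize $Dx=1$ and write $\delta_x|_A=c\,\ell_A$. Since $\delta_x$ preserves the constants $k$,
$$\delta_x^jf\in c^j\ell_A^jf+\sum_{1\le i<j}k\,\ell_A^if.\tag{4.1}$$
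If $c\ne0$, this contradicts (R3) and Lemma 3.2(ii). ∎

### Links

Let $\lambda\in\mathbb R$. Let $f$ be a germ with $f''\ne0$ and $\mathcal K(f)$ finitely generated, and put $g(\zeta)=\overline{f(\bar\zeta)}$. If $f$ is rigid, so is $g$.

A *link* consists of copies $A$ of $\mathcal K(f)$ and $B$ of $\mathcal K(g)$ in one differential field, with variables $x$ and $y$, such that
$$P\,Dx+Q\,Dy=0,\qquad P=\lambda y+f,\quad Q=\lambda x+g.\tag{4.2}$$
Equivalently,
$$D(-\lambda xy)=f\,Dx+g\,Dy.\tag{4.3}$$
By (2.3), each analytic boundary arc of a region $U$ gives a link for $f=f_U$ and $\lambda=\lambda_U$, with $x=z$, $y=S$ and $B=A^*$. We call this a *boundary link*.

A link is *free* if $A$ and $B$ are algebraically independent over $\mathbb C$. Then $K=AB$ is the fraction field of $A\otimes_{\mathbb C}B$, and it carries commuting partial derivatives $\partial_x,\partial_y$. Normalizing $Dx=1$, we have on $K$
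$$D=\partial_x-\frac PQ\,\partial_y,\qquad\text{and we put}\qquad\ell=\frac1Q\,\partial_y.\tag{4.4}$$
These two derivations commute. Their bracket is a multiple of $\partial_y$, and it kills $y$ because
$$\ell(-P/Q)=-\lambda Q^{-2}+Pg'Q^{-3}=D(1/Q).$$

We need two observations.

**(L1)** *If $A$ and $B$ are triangular and $Q\ne0$, then $AB$ is triangular.* Indeed, $M(AB)$ is spanned by $M(A)$, $M(B)$ and $\theta=P\,dx+Q\,dy$, and
$$\nabla\theta=-(Dx)(df-f'dx)-(Dy)(dg-g'dy).$$

**(L2)** *For a free link, $(K,\ell)$ satisfies (R2) provided every symmetry $\delta$ of a field containing a copy of $K$ has $\delta_x|_A=0$ and $\delta_y|_B=0$.* Indeed, $\delta_x-\delta_y$ is a multiple of $D$, so $\delta_x|_K=c\,\ell$ for some $c$. Commutation with $D/Dx$ gives $Dc=0$.

**Lemma 4.2.** *If $f$ is rigid, then either a link is free, or $AB$ is finite over both $A$ and $B$.*

*Proof.* Note that $\operatorname{td}A=\operatorname{td}B$. If $Q=0$, then $P=0$ and $\lambda\ne0$. Hence $x=-g/\lambda$ and $f=-\lambda y$ lie in $B$, and so $A\subset B$.

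Now suppose that $Q\ne0$ and that $N=AB$ is transcendental over $B$. By (L1) and Lemma 3.1, there is a symmetry $\delta\ne0$ vanishing on $B$. By (4.3) and (3.3), $(\delta_x^jf)Dx\in DN$ for all $j\geq1$. Lemma 4.1 gives $\delta|_A=(\delta x)\,d/dx$, and $\delta x\ne0$ because $\delta\ne0$.

The derivation $\delta/\delta x$ restricts to $d/dx$ on $A$ and has $B$ among its constants. By Lemma 3.2(i), the link is free. ∎

The next lemma shows that no information is lost in the sum (2.2).

**Lemma 4.3.** *Consider a free boundary link for which $(K,\ell)$ satisfies (R1) and (R2). Then $\mathcal K(f+\kappa y)=K$ for every constant $\kappa\ne0$.*

*Proof.* Put $f_1=f+\kappa y$ and $L=\mathcal K(f_1)$. A symmetry of $K$ vanishing on $L$ has the form $c\,\ell$. Since $\ell f_1=\kappa/Q\ne0$, it is zero. By Lemma 3.1, $K/L$ is finite.

Let $N$ be a Galois closure of $K/L$. All derivations of $K$ extend uniquely to $N$, and the constants of $D$ in $N$ are $\mathbb C$. Every $\gamma\in\operatorname{Gal}(N/L)$ commutes with $D$ and fixes $x$. By (R2), $\gamma\ell\gamma^{-1}=c\,\ell$ with $c\in\mathbb C^\times$. Evaluating on $f_1$ gives $\gamma Q=Q/c$. Hence $\gamma$ commutes with $\partial_y=Q\ell$.

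It follows that $\gamma$ fixes $\partial_yDf_1=\kappa\,\partial_yDy$. So $h=\gamma(Dy)-Dy$ satisfies $\partial_yh=0$. Also
$$hQ=P-c\,\gamma P.$$
Since $\partial_y^2P=0$, applying $\partial_y^2$ gives $hg''=0$, and so $h=0$. Thus $\gamma y-y$ is constant, and it is zero because $\gamma$ has finite order.

Therefore $y\in L$. Then $f=f_1-\kappa y$ and $g=-\lambda x-P/Dy$ lie in $L$, and $L=K$. ∎

**Proposition 4.4.** *Let $f$ be rigid and consider a free boundary link. Then, for $\kappa\ne0$, the germ $f+\kappa y$ is rigid, with field $K=AB$ and with $\ell$ given by (4.4).*

*Proof.* Property (R1) is (L1).

**Step 1: (R2).** We claim that the elements
$$\ell_A^if,\quad(\ell_B^ig)Dy\qquad(i\ge1)\tag{4.5}$$
are linearly independent modulo $DK$. Suppose $DR=\alpha+\beta\,Dy$, where $R\in K$, and $\alpha$, $\beta$ are complex combinations of the $\ell_A^if$ and the $\ell_B^ig$ respectively.

Formula (3.2) with $\delta=\ell$ shows that $\ell R-\beta/Q$ is a constant $c\in\mathbb C$. Thus $\partial_yR=\beta+cQ$, and then $\partial_xR=\alpha+cP$. That is,
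$$\partial_x(R-c\lambda xy)=\alpha+cf,\qquad\partial_y(R-c\lambda xy)=\beta+cg.$$
Apply Lemma 3.2(i) to $(K,\partial_x)$ and to $(K,\partial_y)$. By (R3) for $f$ and $g$, all the coefficients vanish. This proves the claim.

Now let $\delta$ be a symmetry of a field $N$ containing a copy of $K$, with $Dx=1$. Write $\delta_x|_A=c_1\ell_A$ and $\delta_y|_B=c_2\ell_B$. By (4.3) and (3.3),
$$\delta_x^jf+(\delta_y^jg)Dy\in DN\qquad(j\ge1).$$
If $(c_1,c_2)\ne(0,0)$, then by (4.1) these elements have linearly independent coefficient vectors with respect to (4.5). This contradicts Lemma 3.2(ii). So (L2) gives (R2), and Lemma 4.3 gives $\mathcal K(f+\kappa y)=K$.

**Step 2: the poles of a primitive.** Suppose (R3) fails. Applying $\ell^2$ to a non-trivial relation gives
$$DR=p(\ell)(1/Q),\qquad R\in K,\tag{4.6}$$
for a complex polynomial $p$ of degree $e\ge1$.

Let $d=\operatorname{td}A\geq2$ and $T=A\otimes_{\mathbb C}B$. The ring $T$ is a localization of the coordinate ring of a smooth irreducible affine variety of dimension $2d$. We claim that $R\in T[1/Q]$.

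Otherwise $R$ has a pole along a height-one prime $\mathfrak p$ of $T[1/Q]$. Since $DR$ has no pole there, $D\mathfrak p\subset\mathfrak p$. Moreover $P\notin\mathfrak p$, because $DP=f'-\lambda P/Q$ and $f'$ is a unit. So $Dx$ and $Dy$ are non-zero in the residue field, and the images of $A$ and $B$ form a link generating that field. Its transcendence degree is $2d-1$. Since $d<2d-1<2d$, this contradicts Lemma 4.2.

**Step 3: the case $\lambda\ne0$.** The ring $T$ is a free module over
$$T_0=\mathbb C(x,f)\otimes\mathbb C(y,g),$$
and $T_0$ is a localization of the polynomial ring $\mathbb C[x,f,y,g]$. The elements $P,Q$ are independent linear forms, so $P$ is not a zero divisor modulo $Q$ in $T_0$. The substitution $f\mapsto-\lambda y$, $g\mapsto-\lambda x$ defines a homomorphism $T_0\to\mathbb C(x,y)$, so $(P,Q)$ is a proper ideal of $T_0$. Both properties pass to $T$.

By induction, $\ell^j(1/Q)$ has the form
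$$\frac{(-1)^j(2j-1)!!\,(g')^j+Qt_j}{Q^{2j+1}},\qquad t_j\in T.$$
Write $R=r/Q^s$ with $r\in T$, taking $s$ minimal subject to $s\ge2e-1$. Since $DQ=\lambda-Pg'/Q$,
$$Q^{s+2}DR\equiv s\,rPg'\pmod{QT}.$$
If $s>2e-1$, then (4.6) gives $rP\in QT$. Hence $r\in QT$, contrary to minimality. If $s=2e-1$, then (4.6) puts the unit $(g')^e$ in the proper ideal $(P,Q)$. Both cases are impossible.

**Step 4: the case $\lambda=0$.** Now $P=f$ and $Q=g$ are units, so $R\in T$. Make $A$ and $B$ into $\mathbb C[t]$-modules, with $t$ acting as $f^{-1}\partial_x$ and $g^{-1}\partial_y$ respectively. Dividing (4.6) by $f$ gives
$$f^{-1}\otimes p(t)g^{-1}=0\quad\text{in }A\otimes_{\mathbb C[t]}B.$$
After extending scalars to $\mathbb C(t)$, we see that $f^{-1}$ or $g^{-1}$ is a torsion element. The two cases are alike, so suppose $f^{-1}=t\cdot x$ is torsion.

Then $x$ is an exponential polynomial in the local coordinate $X=\int f\,dx$. Hence
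$$A\subset N=\mathbb C(X,Y_1,\dots,Y_r),\qquad Y_i=e^{\nu_iX},$$
where the $\nu_i$ are $\mathbb Q$-linearly independent. These generators are algebraically independent. The derivations $\partial/\partial X$ and $Y_i\,\partial/\partial Y_i$ commute with $d/dX$ and span all derivations of $N$.

Since $f\,dx$ has the primitive $X$ in $N$, (3.3) and Lemma 4.1 show that each of these derivations restricts on $A$ to a multiple of $d/dx$. Every derivation $A\to N$ extends to $N$, so $\operatorname{td}A=1$. This is a contradiction. ∎

## 5. Producing a rigid germ

Use the Joukowski coordinate $z=w+1/w$. The curves $E_r=\{|w|=r\}$, $r>1$, are the ellipses with foci $\pm2$. We consider germs satisfying, for some branch of $w$,
$$f\,dz=d\big(m\log w+H(w)\big),\qquad m\in\mathbb R\setminus\{0\},\quad H\in\mathbb C[w,w^{-1}].\tag{5.1}$$
Then $f$ is a rational function of $w$. We also use the following condition on this rational function as $w\to\infty$:
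$$f=\mu(z-z_0)-\lambda\bar z_0+\frac m{z-z_0}+O(z^{-3}),\qquad z_0\in\mathbb C,\ \ \mu\in\mathbb R,\ \ (\lambda,\mu)\ne(0,0).\tag{5.2}$$

**Proposition 5.1.** *Let $f$ satisfy (5.1), and consider a boundary link along an arc $\Gamma$ not containing $\pm2$. Then either $|z-2|+|z+2|$ is constant on $\Gamma$, or the link is free. In the second case, for $\kappa\neq0$,*
$$\mathcal K(f+\kappa y)=K=\mathbb C(w,w^*),\qquad V(K)\ne\mathbb C,$$
*and $f+\kappa y$ is rigid if (5.2) holds.*

*Proof.* Since $m\ne0$, the form $f\,dz$ is not invariant under $w\mapsto1/w$. Thus $f\notin\mathbb C(z)$, so $A=\mathbb C(w)$ and $B=\mathbb C(w^*)$. Put
$$W=ww^*,\qquad v=\lambda xy+H(w)+H(w)^*.$$
Then (4.2) reads
$$Dv=-m\,DW/W.\tag{5.3}$$

If the link is not free, $AB$ is the function field of a compact Riemann surface. Taking residues in (5.3) shows that $W$ has no zeros or poles, so it is constant. On $\Gamma$ we have $W=|w|^2$ and $|z-2|+|z+2|=2(|w|+|w|^{-1})$. This gives the first alternative.

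Suppose the link is free. By (5.3), $v\in V(K)\setminus\mathbb C$. The fields $A$ and $B$ are algebraic over $\mathbb C(x)$ and $\mathbb C(y)$, so (L1) and (L2) give (R1) and (R2). Lemma 4.3 gives $\mathcal K(f+\kappa y)=K$.

It remains to prove (R3) under (5.2). If it fails, applying $\ell$ gives an identity
$$DR=p(\ell)y,\qquad p\neq0,\quad p(0)=0,\tag{5.4}$$
between rational functions of the independent variables $w,w^*$. We contradict it by computing periods near $w=w^*=\infty$.

Replace $x,y$ by $x-z_0$, $y-\bar z_0$. By (5.2), $P\,dx+Q\,dy=d\Phi$ near infinity, where, for some $b\in\mathbb C$,
$$\Phi=\lambda xy+\frac\mu2(x^2+y^2)+m\log(xy)+bx^{-2}+\bar by^{-2}+O(|x|^{-3}+|y|^{-3}).$$
Put $q(\zeta)=\lambda+\frac\mu2(\zeta+\zeta^{-1})$. Fix a smooth closed path in $\mathbb C^\times\setminus q^{-1}(0)$ along which $\log q$ and $\zeta^{1/2}$ return to their initial values. Along this path substitute
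$$x=u^{1/2}q^{-1/2}\zeta^{1/2},\qquad y=u^{1/2}q^{-1/2}\zeta^{-1/2}.$$
This gives
$$\Phi=u+m\log u-m\log q+\frac{q\,(b\zeta^{-1}+\bar b\zeta)}u+O(|u|^{-3/2}).$$

For large $C>0$, Rouché's theorem gives a unique solution $u$ of $\Phi=C$ with $|u-C|<C/2$. We thus obtain a closed loop $\gamma_C$ on which $\Phi=C$. Let $u_0=C-m\log C+o(1)$ be the large solution of $u_0+m\log u_0=C$. Uniformly along the path,
$$u=u_0+m\Big(1-\frac mC\Big)\log q-\frac{q\,(b\zeta^{-1}+\bar b\zeta)}C+o(1/C).$$

Put $I(C)=\oint_{\gamma_C}y\,dx$. We have $2y\,dx=d(xy)+u\,d\zeta/(\zeta q)$ and $\oint(b\zeta^{-1}+\bar b\zeta)\,d\zeta/\zeta=0$. Therefore
$$2I(C)=J_0u_0+mJ_1\Big(1-\frac mC\Big)+o(1/C),\qquad J_0=\oint\frac{d\zeta}{\zeta q},\quad J_1=\oint\frac{\log q\;d\zeta}{\zeta q}.\tag{5.5}$$

The path can be chosen so that $(J_0,J_1)\ne(0,0)$.

- If $\mu=0$, wind twice around $0$. Then $J_0=4\pi i/\lambda$.
- If $\mu\neq0$ and $\zeta q=\frac\mu2(\zeta-\zeta_1)(\zeta-\zeta_2)$ with $\zeta_1\ne\zeta_2$, take winding numbers $2,2,0$ around $0,\zeta_1,\zeta_2$. Then $J_0=8\pi i/(\mu(\zeta_1-\zeta_2))$.
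- If $\mu\neq0$ and $\zeta_1=\zeta_2$, take winding numbers $2,1$ around $0,\zeta_1$. Integration by parts gives
$$J_1=\frac2\mu\oint\frac1{\zeta-\zeta_1}\Big(\frac2{\zeta-\zeta_1}-\frac1\zeta\Big)d\zeta=\frac{4\pi i}{\mu\zeta_1}.$$

On $\gamma_C$ we have $w/w^*=\zeta+o(1)$, and an algebraic curve has only finitely many asymptotic directions. So, after a small perturbation of the path, $\gamma_C$ avoids the zeros of $Q$ and the poles of $R$ for all large $C$.

In the local coordinates $(x,\Phi)$, the derivations $D$ and $\ell$ are the two partial derivatives. Hence $I^{(j)}(C)=\oint_{\gamma_C}(\ell^jy)\,dx$, which is the Gelfand–Leray formula. Now (5.4) gives
$$p(d/dC)I=\oint_{\gamma_C}dR=0.$$
Thus $I$ is an exponential polynomial.

As $C\to+\infty$, a non-zero exponential polynomial has the form $e^{sC}C^j(\Theta(C)+o(1))$, with $s$ real, $j\ge0$ an integer, and $\Theta$ a non-zero finite trigonometric sum. So it cannot be asymptotic to a non-zero multiple of $\log C$ or of $1/C$. But (5.5) gives
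$$2I-J_0C\sim-mJ_0\log C\quad\text{if }J_0\ne0,\qquad 2I-mJ_1\sim-m^2J_1/C\quad\text{if }J_0=0.$$
This contradiction proves (R3). ∎

## 6. Propagation of ellipticity

**Proposition 6.1.** *Let $\omega$ be a rotating patch with analytic interfaces. Suppose that $(\lambda_{U_0},f_{U_0})$ satisfies (5.1) and (5.2) in some region $U_0$. Then every component of $\partial U_0$ is an ellipse with foci $\pm2$.*

*Proof.* For each region $U$, the field $K_U=\mathcal K(f_U)$ consists of functions meromorphic near $\overline U\subset\widehat{\mathbb C}$, by §2. Call $U$ *bad* if $f_U$ is rigid, $V(K_U)\ne\mathbb C$, and one of the following holds:

1. $\operatorname{td}K_U=2$;
2. $K_U=AB$ arises from Proposition 4.4, with $V(A)\ne\mathbb C$.

Suppose some component of $\partial U_0$ is not an ellipse with foci $\pm2$. Being an analytic Jordan curve, it contains no segment and no arc of such an ellipse. By (2.2) and Proposition 5.1, the region on its other side is bad.

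There are finitely many regions, so we may choose a bad region $U$ with $\operatorname{td}K_U$ maximal. Put $K=K_U$ and $V=V(K)$.

No boundary link of $U$ is free. Otherwise Proposition 4.4 would give a neighbouring bad region with twice the transcendence degree. By Lemma 4.2, $KK^*$ is therefore finite over $K$ at every component of $\partial U$. Reflection preserves $KK^*$, and hence preserves $V(KK^*)$. By Lemma 3.3, we conclude that

$$V\text{ is finite-dimensional and invariant under reflection in every component of }\partial U.\tag{6.1}$$

The elements of $V$ are holomorphic near $\overline U$, since their differentials have at most simple poles.

**Case 1.** Here $V=\mathbb C+\mathbb Cv$ with $v$ non-constant, by Lemma 3.3. By (6.1), on each boundary component we have $\bar v=cv+c'$ for some constants $c,c'$. So $v$ maps each boundary component into a line. By the argument principle, $v$ takes no value outside these finitely many lines. This contradicts the open mapping theorem.

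**Case 2.** Here $\operatorname{td}K\ge4$. Let $F$ be the function field of the Schottky double of $U$. We regard it as a field of functions meromorphic near $\overline U$. It has transcendence degree one, and it contains every such function that is real on $\partial U$.

Choose a non-constant $t\in F$ that is real on $\partial U$. There is a unique monic linear differential operator in $d/dt$ with solution space $V$. Its coefficients are quotients of Wronskian-type determinants, so they are meromorphic near $\overline U$. By (6.1) they are fixed by every reflection, so they lie in $F$. Hence the field $E$ generated over $F$ by $V$ and its $t$-derivatives is a Picard–Vessiot extension of $F$.

By the torsor theorem of Picard–Vessiot theory [vdPS, §1.4], the Lie algebra of the Galois group acts on $E$ by derivations that commute with $d/dt$ and span $\operatorname{Der}_F(E)$ over $E$. Adding $d/dt$, we see that the symmetries of $E$ span all its derivations.

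Next we show that $EK$ is finite over $E$. Choose non-constant elements $v_1\in V(A)$ and $v_2\in V(B)$, and put
$$L=\mathbb C\Big(v_1,v_2,\frac{dv_2}{dv_1},\frac{d^2v_2}{dv_1^2},\dots\Big)\subset E\cap K.$$
By (R2) and (4.4), every symmetry of $K$ has the form $\alpha\partial_x+\beta\partial_y$. If it kills $v_1$ and $v_2$, it is zero. By Lemma 3.1, $K/L$ is finite, and hence so is $EK/E$.

The symmetries of $E$ therefore extend to symmetries of $EK$ that span all derivations of $EK$. By (R2), their restrictions to $K$ lie in the span of $D$ and $\ell$. Thus $\operatorname{td}K\le2$, a contradiction. ∎

## 7. Proofs of the theorems

Similarities of the plane preserve rotating patches, so we may place the foci of a given ellipse at $\pm2$. The Schwarz function of $E_r$ is $w/r^2+r^2/w$. Consider functions of the form
$$f\,dz=d\big(m\log w+c_2w^2+c_1w+c_{-1}w^{-1}+c_{-2}w^{-2}\big),\qquad m,c_{\pm2}\in\mathbb R.\tag{7.1}$$
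By (2.2), crossing an interface $E_r$ preserves this form. It leaves $c_{\pm1}$ unchanged, adds $\kappa/(2r^2)$ to $c_2$, and adds $\kappa(r^2-r^{-2})$ to $m$.

We have $4\phi=\lambda|z|^2+2\operatorname{Re}\int f\,dz$, and $|z|^2=r^2+r^{-2}+2\cos2\eta$ for $w=re^{i\eta}$. So $\phi$ is constant on $E_r$ exactly when
$$\lambda+c_2r^2+c_{-2}r^{-2}=0,\qquad c_1r^2+\bar c_{-1}=0.\tag{7.2}$$

### Theorem 1(a)

We use the special case
$$f=\alpha w+\beta/w,\qquad\alpha,\beta\in\mathbb R,\tag{7.3}$$
for which $m=\beta-\alpha$, $c_2=\alpha/2$, $c_{-2}=\beta/2$ and $c_{\pm1}=0$. Condition (7.2) then says that $r^2$ is a root of
$$\alpha X^2+2\lambda X+\beta.\tag{7.4}$$
In that case, on $E_r$,
$$4\partial\phi=\frac\tau2\Big(\frac w{r^2}-\frac{r^2}w\Big),\qquad\tau=\alpha r^2-\beta r^{-2}.\tag{7.5}$$
In particular, $\tau$ has the same value on both sides of an interface.

Inside the given ellipse, $\phi$ has constant Laplacian and constant boundary values. It is therefore a constant plus a multiple of the quadratic form defining the ellipse. Thus $f=\alpha z$ there, which has the form (7.3).

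We now move outwards. Suppose we have just crossed an ellipse $E_r$ into a region $U$ where (7.3) holds. There are two cases.

*Case $\alpha\ne\beta$.* Then $f=\alpha z+m/z+O(z^{-3})$ with $m\ne0$, and (7.4) excludes $\lambda=\alpha=0$. By Proposition 6.1, $U$ is either the exterior of $E_r$ or a ring between $E_r$ and some $E_{r'}$. In the latter case (7.4) has the roots $r^2$ and $r'^2$, so $\alpha\ne0$ and $\beta=\alpha r^2r'^2$. The values of $\tau$ on the two boundaries are then $\pm\alpha(r^2-r'^2)$, which are opposite and non-zero.

*Case $\alpha=\beta$.* Crossing $E_r$ changed $m$, so the preceding region had $m\ne0$ and was a confocal ring. Hence $\tau\ne0$ on $E_r$, and so $f=\alpha z$ with $\alpha\ne0$. Thus $U$ is bounded, and the level curves of $\phi$ in $U$ are homothetic to $E_r$. So $U$ is a homothetic ring. Rescale so that its outer boundary has foci $\pm2$. This changes none of $\alpha$, $r$, $\tau$.

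After finitely many steps we reach the unbounded region, and the interfaces form an elliptic chain. In that region $f$ is bounded, so $\alpha=0$ and $\beta\ne0$. Since $\lambda=-2\Omega$, (7.4) gives $\beta=4\Omega r^2$. Hence $\Omega\ne0$ and $\tau=-4\Omega$ on $\Gamma_1$. Also $f(\infty)=0$, so $z_c=0$.

It follows that $\tau=-4\varepsilon_j\Omega$ on $\Gamma_j$. Green's formula and (7.5), in the normalization $\Gamma_j=E_r$, give
$$\int_{G_j}(\omega-2\Omega)=\frac1{2i}\oint_{\Gamma_j}4\partial\phi\,dz=-\frac{\pi\tau}2(r^2+r^{-2})=\varepsilon_j\pi\Omega(a_j^2+b_j^2).$$
This is (1.1).

### The converse in Theorem 1

Given a chain centred at $0$ and $\Omega\neq0$, prescribe $\tau=-4\varepsilon_j\Omega$ on $\Gamma_j$. In a region with boundary component $E_r$, define $f$ by (7.3), where:

- in a confocal ring whose other boundary is $E_{r'}$, take $\alpha=\tau/(r^2-r'^2)$ and $\beta=\alpha r^2r'^2$;
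- in a homothetic ring or in $G_n$, take $\alpha=\beta=\tau/(r^2-r^{-2})$;
- in the exterior, take $\alpha=0$ and $\beta=4\Omega r^2$.

Define $\lambda$ by requiring $r^2$ to be a root of (7.4), and put $\omega=\lambda+2\Omega$.

By (7.5), the function $\lambda\bar z+f+2\Omega\bar z$ is continuous. It vanishes at infinity and has $\bar\partial$-derivative $\omega$, so it equals $4\partial\Psi$. By (7.2), $\omega$ rotates. By the computation above it satisfies (1.1), and these relations determine $\omega$.

The second root of (7.4) is $r'^2$, $r^{-2}$ or $\infty$ in the three cases. By the definition of a chain, it differs on the two sides of each $\Gamma_j$. So $f$ differs on the two sides, and by (2.2) the vorticity jumps across each $\Gamma_j$.

### Theorem 1(b)

Let the outer interface be $E_\rho$. The function $\Psi-\frac1{2\pi}(\int\omega)\log|w|$ is bounded and harmonic in $|w|>\rho$. Its boundary values are a combination of $1$, $\cos\eta$, $\sin\eta$ and $\cos2\eta$. Hence the exterior function $f$ has the form (7.1) with $c_2=0$. Immediately inside $E_\rho$, therefore, $f$ has the form (7.1) with $c_2\ne0$.

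We move inwards. Let $U$ be the region immediately inside an interface $E_r$ that encloses other interfaces, and suppose that (7.1) holds for $f=f_U$ near $E_r$. Let $G$ be the interior of $E_r$, and put
$$\sigma=(\omega-\omega_U)\mathbf 1_G,\qquad\mathcal C\sigma(z)=\frac1\pi\int\frac{\sigma(\zeta)}{z-\zeta}\,dA(\zeta).$$

The function $4\partial\phi-\lambda\bar z-\mathcal C\sigma$ is holomorphic in $G$. Near $E_r$ it equals $f-\mathcal C\sigma$, which extends by (7.1) to the exterior of $E_r$ with at most linear growth. So it equals $\mu z+\nu$, with $\mu=2c_2$. Comparing residues gives
$$m=\frac1\pi\int\sigma.\tag{7.6}$$
Since $E_r$ is not neutral, $m\ne0$.

The function $\sigma$ is a combination of the $\mathbf 1_{G_j}$, and $\int_{G_j}\partial\phi=0$ because $\phi$ is constant on $\Gamma_j$. Thus $\int\sigma\,\partial\phi=0$. Also $\int\sigma\,\mathcal C\sigma=0$, because the kernel is odd. Hence $z_0=\int z\sigma\big/\int\sigma$ satisfies
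$$\lambda\bar z_0+\mu z_0+\nu=0.$$
Since $\mathcal C\sigma=m/(z-z_0)+O(z^{-3})$, this gives the expansion in (5.2).

If $(\lambda,\mu)\ne(0,0)$, Proposition 6.1 shows that $U$ is a confocal ring. This applies to the first region, where $\mu\ne0$. There (7.2) holds for two radii, so $c_{\pm1}=0$, and this persists in the later regions.

If $\lambda=\mu=0$ in a later region, then (7.2) gives $c_{-2}=0$. So locally $4\phi=2m\log|w|+\text{const}$, and again $U$ is a confocal ring.

Thus all the interfaces are confocal ellipses, and part (a) applies. This completes the proof of Theorem 1. ∎

### Theorem 2

Let $\Gamma_1=E_\rho$ and $U=G_1\setminus\overline{G_2}$. The derivations of (7.1) and (7.6) just given do not use analyticity of $\Gamma_2$. So $f_U$ has the form (7.1), with $m=\kappa_2|G_2|/\pi\ne0$.

*At least one focus lies in $G_2$.* Suppose that a focus $2\epsilon$, $\epsilon=\pm1$, lies in $\overline U$. Put $w=\epsilon e^u$, so that $z-2\epsilon\sim\epsilon u^2$. Since $f_U$ is Hölder continuous with an exponent greater than $1/2$, its Laurent expansion in $u$ is a constant plus $O(u^2)$. The odd part of its primitive is therefore $O(u^5)$:
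$$mu+\epsilon(c_1-c_{-1})\sinh u+(c_2-c_{-2})\sinh2u=O(u^5).$$
If this holds for both signs, then $mu+(c_2-c_{-2})\sinh2u=O(u^5)$. This forces $m=0$, a contradiction.

*The curve $\Gamma_2$ is analytic off a countable closed set.* We use the classical reflection argument for one-sided Schwarz functions. Near a point of $\Gamma_2$ other than a focus, $f_U$ extends holomorphically by (7.1). There
$$S=\frac{f_{G_2}-f_U}{\lambda_U-\lambda_{G_2}}$$
is holomorphic on the $G_2$ side and has continuous boundary values $\bar z$.

Let $\psi$ be a Riemann map from the unit disc onto $G_2$. It extends to a homeomorphism of the closures. Both $\psi+S\circ\psi$ and $i(\psi-S\circ\psi)$ are real on the corresponding arc of the circle. By Schwarz reflection, $\psi$ extends holomorphically across the circle, except at two points at most. Removing these points and the zeros of $\psi'$ proves the claim.

*Conclusion.* Apply Proposition 5.1 to an analytic arc of $\Gamma_2$ avoiding the foci. If the link were free, we would have $w\in\mathcal K(f_{G_2})$. Then $w-1/w$ would be a meromorphic square root of $z^2-4$ on all of $G_2$. This is impossible, because $G_2$ contains a focus.

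Hence $|z-2|+|z+2|$ is constant on each such arc. This continuous function takes only countably many values on the connected curve $\Gamma_2$, so it is constant. Thus $\Gamma_2$ is an ellipse with foci $\pm2$, and Theorem 1(a) gives (1.1). ∎

## References

[A] J. Ax, *On Schanuel's conjectures*, Ann. of Math. 93 (1971), 252–268.

[BCGHM] V. Baroncini, J. C. Cantero, C. García, Z. Hassainia, J. Mateu, *Uniformly rotating Euler configurations with multiple vorticity holes*, arXiv:2608.03654.

[dHMV] F. de la Hoz, T. Hmidi, J. Mateu, J. Verdera, *Doubly connected V-states for the planar Euler equations*, SIAM J. Math. Anal. 48 (2016), 1892–1928.

[GPS] J. Gómez-Serrano, J. Park, J. Shi, *Existence of non-trivial non-concentrated compactly supported stationary solutions of the 2D Euler equation with finite energy*, arXiv:2112.03821.

[GPSY] J. Gómez-Serrano, J. Park, J. Shi, Y. Yao, *Symmetry in stationary and uniformly rotating solutions of active scalar equations*, Duke Math. J. 170 (2021), 2957–3038.

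[H] T. Hmidi, *Rotating vortex patches: rigidity, bifurcation, and unified structures*, arXiv:2609.07895.

[HMV] T. Hmidi, J. Mateu, J. Verdera, *On rotating doubly connected vortices*, J. Differential Equations 258 (2015), 1395–1429; arXiv:1310.0335.

[HMW] Z. Hassainia, N. Masmoudi, M. H. Wheeler, *Global bifurcation of rotating vortex patches*, Comm. Pure Appl. Math. 73 (2020); arXiv:1712.03085.

[K] E. R. Kolchin, *Algebraic groups and algebraic dependence*, Amer. J. Math. 90 (1968), 1151–1164.

[KNS] D. Kinderlehrer, L. Nirenberg, J. Spruck, *Regularity in elliptic free boundary problems I*, J. Analyse Math. 34 (1978), 86–119.

[PF] L. M. Polvani, G. R. Flierl, *Generalized Kirchhoff vortices*, Phys. Fluids 29 (1986), 2376–2379.

[R] M. Rosenlicht, *On Liouville's theory of elementary functions*, Pacific J. Math. 65 (1976), 485–492.

[vdPS] M. van der Put, M. F. Singer, *Galois Theory of Linear Differential Equations*, Grundlehren Math. Wiss. 328, Springer, 2003.
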